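\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sF}{{\mathbb F}}
\newcommand{\sC}{{\mathbb C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\res}{\mathrm{res}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\sy}[2]{\langle #1,#2\rangle}
\newcommand{\rbx}{\hfill{\rule{1.8mm}{1.8mm}}}

\begin{document}

\begin{center}
{\LARGE Density of Polynomials over $\sF_2$\\[1ex]
with Positive Orthogonal Multiplicity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
Denominators of continued fractions over $\sF_2$ whose partial
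quotients are all linear are studied. It is proved that their
proportion among the polynomials of degree $d$ is
 $$
c_0\,d^{-1/2}+O(d^{-3/2}),\qquad c_0=1.21\ldots,
 $$
where $c_0$ is an explicit Euler product. This answers a question of
Blackburn. More generally, the distribution of the factorization
type of such denominators is determined with a power saving in the
error term. The proof rests on an estimate for bilinear forms with
Kloosterman fractions in characteristic two.
\end{abstract}

\section{Introduction\label{s1}}

Let $\sF$ be a field, and let $f,g\in\sF[t]$ be coprime polynomials
with $0\leq\deg g<\deg f$. The Euclidean algorithm gives a unique
continued fraction expansion
 \begin{equation*}
g/f=[0;a_1,\ldots,a_n],
 \end{equation*}
whose partial quotients $a_j$ are polynomials of positive degree.
For a monic $f$, the number $m(f)$ of those $g$ for which every
$a_j$ has degree one is called the orthogonal multiplicity of $f$.

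This paper deals with the orthogonal multiplicity over the field
$\sF_2$. The search for a numerator with small partial quotients is
the polynomial version of Zaremba's problem (see \cite{BK} for the
integers and \cite{Ni1} for polynomials), and the inequality
$m(f)>0$ means that the best conceivable numerator exists. Over
$\sF_2$, the number $m(f)$ also counts the tridiagonal matrices with
characteristic polynomial $f$ and with ones next to the main
diagonal. In this form it occurs in the design of linear cellular
automata \cite{CM}.

Baum and Sweet \cite{BS} characterized the power series over $\sF_2$
with linear partial quotients, and Mesirov and Sweet \cite{MS}
proved that $m(f)=2$ for each irreducible $f$ of degree at least
two. Blackburn \cite{Bl} showed that $m(f)$ is either $0$ or
$2^{\nu(f)}$, where $\nu(f)$ is the number of distinct non-linear
irreducible factors of $f$; see also Lauder \cite{La1, La2}. Since
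there are only two linear polynomials,
 \begin{equation}\label{eq1.1}
\sum_{\deg f=d} m(f)=2^d .
 \end{equation}
Thus $m$ has mean value one, and it must vanish quite often.
Blackburn \cite{Bl} asked for the proportion
 \begin{equation*}
\delta_d:=2^{-d}\,\#\{f\in\sF_2[t]: \deg f=d,\ m(f)>0\}.
 \end{equation*}
The question was taken up recently by Niedbala Giraudin \cite{NG},
who determined how often a single irreducible factor obstructs the
inequality $m(f)>0$. He also conjectured an asymptotic formula with
a parameter $x$, whose case $x=1/2$ would supply the answer
\cite[Conjecture~4]{NG}. The difficulty is that the obstructions at
all irreducible factors of $f$, including the largest ones, have to
be controlled simultaneously.

Here we prove that, uniformly for bounded $x\in\sC$,
 \begin{equation}\label{eq1.2}
2^{-d}\sum_{\deg f=d} m(f)\,x^{\nu(f)}
 =d^{\,x-1}\left(\frac{C(x)}{\Gamma(x)}+O\Big(\frac1d\Big)\right),
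 \end{equation}
where
 \begin{equation}\label{eq1.3}
C(x):=\frac{9}{2\cdot4^{x}}\prod_{\deg P\geq2}
 \Big(1+\frac{x}{2^{\deg P}}\Big)\Big(1-\frac{1}{2^{\deg P}}\Big)^{x}
 \end{equation}
and $P$ runs through the irreducible polynomials. For $x=1/2$ the
left-hand side of \eqref{eq1.2} is $\delta_d$, so Blackburn's
question is settled. Formula \eqref{eq1.2} is derived from a
stronger statement: on average over polynomials with a prescribed
factorization type, $m(f)$ can be replaced by twice an explicit
multiplicative function, and the sum of the errors over all types is
$O(2^{0.99d})$.

We do not work with the continued fractions themselves. After the
preparations of Section~\ref{s2}, the kernel and the image of a
linear operator are used in Section~\ref{s3} to write $m(f)$ as a
sum of signs over the factorizations $f=gh$. The pattern of the
subsequent argument is familiar from the work of Heath-Brown on
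Selmer groups \cite{HB} and of Fouvry and Kl\"uners on class groups
\cite{FK}. However, our signs are not quadratic symbols and are
multiplicative in neither variable. They are Kloosterman fractions,
and Dirichlet characters yield no cancellation when $g$ and $h$ have
nearly the same degree. Section~\ref{s4} treats this range. It
follows the amplification method of Duke, Friedlander and Iwaniec
\cite{DFI}, who considered the corresponding sums over the integers,
and contains a complete proof for $\sF_2[t]$. The theorem on
factorization types is obtained in Section~\ref{s5}. In
Section~\ref{s6} we deduce \eqref{eq1.2}, the moments of $m$ and its
limit law. Section~\ref{s7} extends the existence part of the
Mesirov--Sweet theorem to all finite fields of characteristic two.

The criterion for $m(f)>0$ in Section~\ref{s3} is not claimed to be
new. Its ingredients come from \cite{BS, Bl, MS}, and local
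conditions of this kind are used in \cite{NG}. A proof is included
because we need the criterion in terms of residues. The main
contribution of the paper is contained in
Sections~\ref{s4}--\ref{s6}.

\section{Polynomials and characters\label{s2}}

We begin with the notation. Put $A:=\sF_2[t]$ and $S:=t^2+t$, and
let $A_n$ be the set of the $2^n$ polynomials of degree exactly $n$.
For $f\neq0$ set $|f|:=2^{\deg f}$. The letter $P$ always denotes an
irreducible polynomial. The M\"obius function, the Euler function,
the number of divisors and the number of distinct irreducible
divisors are denoted by $\mu$, $\vp$, $\tau$ and $\omega$. In
particular, $\omega(Sf)=\nu(f)+2$.

The relations $X\ll Y$ and $X=O(Y)$ have the same meaning. By $\ve$
we denote an arbitrarily small positive number, not necessarily the
same at each occurrence, on which the implied constants may depend.
Frequent use is made of the divisor bound
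 \begin{equation}\label{eq2.1}
|f|/\vp(f)\leq 2^{\omega(f)}\leq\tau(f)\ll|f|^{\ve}.
 \end{equation}

For $y\in\sF_2(t)$, let $\res y$ be the coefficient of $t^{-1}$ in
the expansion of $y$ in decreasing powers of $t$, and let
$e(y):=(-1)^{\res y}$. The function $y$ is the sum of a polynomial
and of its partial fractions $y_P$, where $y_P$ is a proper fraction
whose denominator is a power of $P$. For $g\in A\setminus\{0\}$ put
 \begin{equation*}
e_g(y):=\prod_{P\mid g}e(y_P).
 \end{equation*}
The following properties are immediate.
 \begin{enumerate}
\item[(E1)] One has $e_g(y_1+y_2)=e_g(y_1)e_g(y_2)$, and $e_g(y)=1$
if the denominator of $y$ is coprime to $g$.

\item[(E2)] If $(g,h)=1$ and $u\in A$, then
$e_g(u/(gh))=e(u\overline{h}/g)$, where $\overline{h}$ is the
inverse of $h$ modulo $g$.

\item[(E3)] If $(g,h)=1$ and $\deg u\leq\deg gh-2$, then
$e_g(u/(gh))=e_h(u/(gh))$. Indeed, the product of the two signs is
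$e(u/(gh))=1$.

\item[(E4)] The functions $n\mapsto e(un/g)$, $u \bmod g$, are all
the characters of the additive group $A/gA$.
 \end{enumerate}

 \begin{defn}
For non-zero $g,h\in A$ we set
 \begin{equation*}
\sy{g}{h}:=e_g\Big(\frac{1}{gh}\Big)=e\big(\overline{h}/g\big)
 \end{equation*}
if $(g,h)=1$, and $\sy{g}{h}:=0$ otherwise.
 \end{defn}
Property (E3) gives the reciprocity law
 \begin{equation}\label{eq2.2}
\sy{g}{h}=\sy{h}{g},\qquad \deg gh\geq2 .
 \end{equation}

For a Dirichlet character $\chi$ modulo $g$, let
$\gamma(\chi):=\sum_{u \bmod g}\chi(u)e(u/g)$. By orthogonality,
 \begin{equation}\label{eq2.3}
\sy{g}{h}=\frac{1}{\vp(g)}\sum_{\chi \bmod g}\gamma(\chi)\chi(h).
 \end{equation}
For the principal character, M\"obius inversion and (E4) give
$\gamma(\chi_0)=\mu(g)$. Moreover, $|\gamma(\chi)|\leq|g|^{1/2}$ for
every $\chi$. To see this, note that the squared moduli of the sums
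$\sum_u\chi(u)e(uv/g)$, $v \bmod g$, add up to $|g|\vp(g)$, and that
each invertible $v$ contributes $|\gamma(\chi)|^2$.

The number of irreducible polynomials of degree $j$ lies between
$2^j/(2j)$ and $2^j/j$. Apart from such elementary facts, we need
only two classical consequences of Weil's theorem on curves over
finite fields.

 \begin{thm}[see {\cite[Theorem 5.45]{LN}, \cite[Chapter 4]{Ro}}]\label{tW}
The following estimates hold.
 \begin{enumerate}
\item[(i)] If $u,v\in A$ and $P\nmid v$, then
 \begin{equation*}
\bigg|\sum_{n \bmod P,\ P\nmid n}
 e\Big(\frac{un+v\overline{n}}{P}\Big)\bigg|\leq2|P|^{1/2}.
 \end{equation*}
\item[(ii)] If $\chi$ is a non-principal Dirichlet character modulo
$g$ and $j\geq1$, then
 \begin{equation*}
\bigg|\sum_{\deg P=j}\chi(P)\bigg|\leq(\deg g+1)\,2^{j/2}.
 \end{equation*}
 \end{enumerate}
 \end{thm}

\section{Orthogonal multiplicity and local signs\label{s3}}

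The aim of this section is to express $m(f)$ through the symbol
$\sy{\cdot}{\cdot}$. First we replace the condition on the partial
quotients by a single equation.

 \begin{lem}[cf.\ \cite{BS, MS}]\label{l1}
Let $f\in A_d$, $d\geq1$, and let $\deg g<d$. Then $g$ is coprime to
$f$ and all partial quotients of $g/f$ are linear if and only if
 \begin{equation}\label{eq3.1}
Q(g,f):=(Sgf)'+g^2+f^2=1 .
 \end{equation}
 \end{lem}

\textbf{Proof.} The form $Q$ is symmetric. Both linear polynomials
$a$ satisfy $(Sa)'=a^2$, whence $Q(g,f+ag)=Q(g,f)$. If $(g,f)=1$ and
all partial quotients are linear, the Euclidean algorithm therefore
shows that $Q(g,f)=Q(0,1)=1$.

Conversely, \eqref{eq3.1} implies that $(Sgf)'$ has degree $2d$,
which forces $\deg g=d-1$. Hence $f=ag+r$ with $\deg a=1$ and
$\deg r<d-1$, and $Q(r,g)=1$. If $d=1$, then $g=1$ and there is
nothing more to prove. If $d>1$, we apply induction to the pair
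$(r,g)$. \rbx

\medskip

The derivative of an element of $A$ contains only even powers of
$t$. Since $(u/v)'=(uv)'/v^2$, the derivative of any rational
function is a square. Thus
 \begin{equation*}
Ty:=y+\sqrt{y'}
 \end{equation*}
is an $\sF_2$-linear operator on $\sF_2(t)$. It maps each of the
spaces
 \begin{equation*}
V_F:=\{u/F:\ u\in A,\ \deg u<\deg F\}
 \end{equation*}
into itself, and $V_F$ is the direct sum of the spaces $V_{P^k}$
over the exact powers $P^k$ dividing $F$. The second summand in $T$
is the Cartier operator, and the kernel of $T$ is the one used in
Niederreiter's factorization algorithm \cite{Ni2}.

 \begin{prop}\label{p1}
For $k\geq1$, the operator $T:V_{P^k}\to V_{P^k}$ has the kernel
$\{0,P'/P\}$ and the image $\{y\in V_{P^k}:\res y=0\}$.
 \end{prop}

\textbf{Proof.} The equation $Ty=0$ means that $y'=y^2$. It has the
non-zero solution $P'/P$, because $P''=0$. Let $y=u/P^i$ be any
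non-zero solution, written in lowest terms. Then $y^2$ has the exact
denominator $P^{2i}$, while the denominator of $y'$ divides
$P^{i+1}$. So $i=1$ and $u'P+uP'=u^2$. Reduction modulo $P$ gives
$u=P'$.

Consequently, the image has codimension one. If $y=\sum c_it^i$,
then $\sqrt{y'}=\sum c_{2i+1}t^i$, so $\res Ty=0$. It remains to
note that $\mathrm{res}$ does not vanish identically on $V_{P^k}$.
\rbx

 \begin{defn}
If $P\mid Sf$, the number
 \begin{equation*}
\sigma_P(f):=e_P\Big(\frac{f+1}{Sf}\Big)\in\{-1,1\}
 \end{equation*}
is called the local sign of $f$ at $P$.
 \end{defn}

 \begin{prop}\label{p2}
Let $\deg f\geq1$. If all local signs of $f$ are equal to one, then
$m(f)=2^{\nu(f)}$. Otherwise $m(f)=0$.
 \end{prop}

\textbf{Proof.} For $y=g/(Sf)$ one has
$(Ty)^2=((Sgf)'+g^2)/(Sf)^2$. Thus \eqref{eq3.1} is equivalent to
 \begin{equation}\label{eq3.2}
Ty=\frac{f+1}{Sf}.
 \end{equation}
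By Proposition \ref{p1}, this equation is solvable in $V_{Sf}$ if
and only if all local signs are equal to one, and then it has
$2^{\omega(Sf)}=4\cdot2^{\nu(f)}$ solutions. The kernel of $T$
contains $1/t$, $1/(t+1)$ and $1/S$. Adding these elements to $y$
changes $g$ by $(t+1)f$, $tf$ and $f$, respectively. Since
$\deg g\leq\deg f+1$, exactly one quarter of the solutions satisfy
$\deg g<\deg f$. Now Lemma \ref{l1} applies. \rbx

 \begin{cor}\label{c1}
If $\deg f\geq1$, then
 \begin{equation}\label{eq3.3}
m(f)=\frac14\sum_{s\mid S}\mu(s)\sum_{gh=f}\sy{sg}{s^*h},
 \qquad s^*:=S/s .
 \end{equation}
 \end{cor}

\textbf{Proof.} By Proposition \ref{p2},
$4m(f)=\prod_{P\mid Sf}(1+\sigma_P(f))$. The terms of the expanded
product correspond to the factorizations $Sf=F_1F_2$ with
$(F_1,F_2)=1$. Put $s:=(F_1,S)$, so that $F_1=sg$, $F_2=s^*h$ and
$gh=f$. As $1/S=1/t+1/(t+1)$, the corresponding term is
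 \begin{equation*}
e_{F_1}\Big(\frac1S\Big)\,e_{F_1}\Big(\frac{1}{F_1F_2}\Big)
 =\mu(s)\sy{sg}{s^*h}.
 \end{equation*}
Each triple $(s,g,h)$ with $(sg,s^*h)=1$ arises exactly once, and
the other triples contribute zero to \eqref{eq3.3}. \rbx

\section{Bilinear forms with Kloosterman fractions\label{s4}}

When \eqref{eq3.3} is summed over $f$, one meets bilinear forms in
$g$ and $h$. The next theorem provides cancellation in such forms
when the two variables are of comparable degree. The amplifier, the
passage to the complementary divisor and the second application of
Cauchy's inequality in its proof are taken from \cite{DFI}.

 \begin{thm}\label{t1}
Let $G=2^a$ and $H=2^b$, where $a,b$ are positive integers and
$H^{23/24}\leq G\leq H$. If $|\alpha_g|\leq1$ and $|\beta_h|\leq1$,
then
 \begin{equation*}
B:=\sum_{g\in A_a}\sum_{h\in A_b}\alpha_g\beta_h\sy{g}{h}
 \ll GH^{1-1/48+\ve}.
 \end{equation*}
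 \end{thm}

We first fix some notation and estimate a correlation sum. Put
$l:=\lceil b/24\rceil$ and $L:=2^l$, so that
 \begin{equation}\label{eq4.1}
H/G\leq H^{1/24}\leq L\leq2H^{1/24}.
 \end{equation}
Let $\cL$ be the set of irreducible polynomials of degree $l$, and
let $\Theta$ be the set of triples $\theta=(\ell_1,\ell_2,c)$ with
distinct $\ell_1,\ell_2\in\cL$ and non-zero $c\in A$, $|c|<L^2$.
Then $\#\Theta\leq L^4$. To $\theta\in\Theta$ we attach the rational
function
 \begin{equation*}
\kappa_\theta:=\frac{c(\ell_1+\ell_2)}{\ell_1\ell_2}.
 \end{equation*}
Further, for $h_1,h_2\in A_b$ we put
 \begin{equation}\label{eq4.2}
E_\theta(h_1,h_2):=\sy{g}{h_1}\sy{g}{h_2},\qquad
 g:=\frac{\ell_1h_1+\ell_2h_2}{c},
 \end{equation}
provided that this $g$ belongs to $A_a$ and is coprime to
$\ell_2h_2$. In that case $g$ is also coprime to $\ell_1h_1$. In all
other cases we put $E_\theta(h_1,h_2):=0$.

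 \begin{lem}\label{l2}
If $\theta,\widetilde\theta\in\Theta$ and
$\kappa_\theta\neq\kappa_{\widetilde\theta}$, then
 \begin{equation*}
\sum_{h_1,h_2\in A_b}E_\theta(h_1,h_2)E_{\widetilde\theta}(h_1,h_2)
 \ll L^6H^{3/2+\ve}.
 \end{equation*}
 \end{lem}

\textbf{Proof.} Write
$\widetilde\theta=(\widetilde\ell_1,\widetilde\ell_2,\widetilde c)$
and $\kappa:=\kappa_\theta+\kappa_{\widetilde\theta}\neq0$. Let
$\Delta$ be the product of the numerator of $\kappa$ and the six
entries of $\theta$ and $\widetilde\theta$. Then
$|\Delta|\leq L^{O(1)}$. Fix $h_2$ and write $h_2=rz$, where $r$ is
the product of those $P\nmid\Delta$ which divide $h_2$ exactly once.
Thus $r$ is squarefree and coprime to $z\Delta$.

Suppose that $E_\theta(h_1,h_2)\neq0$, and let $g$ be as in
\eqref{eq4.2}. The function
 \begin{equation*}
\frac{1}{gh_1}+\frac{\ell_1}{g\ell_2h_2}=\frac{c}{h_1\ell_2h_2}
 \end{equation*}
has a denominator coprime to $g$. Therefore (E1) and (E3) give
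 \begin{equation}\label{eq4.3}
E_\theta(h_1,h_2)=e_g(y)=e_{\ell_2z}(y)\,e_r(y),\qquad
 y:=\frac{\ell_1+\ell_2}{g\ell_2h_2}.
 \end{equation}
Whenever $g$ is a polynomial, we have $cg\equiv\ell_1h_1 \pmod r$.
Hence the condition $(g,r)=1$ is equivalent to $(h_1,r)=1$. Under
this condition the function
 \begin{equation*}
y+\frac{\kappa_\theta}{h_1h_2}=\frac{\ell_1+\ell_2}{g\ell_1h_1}
 \end{equation*}
has a denominator coprime to $r$, so
 \begin{equation}\label{eq4.4}
e_r(y)=e_r\Big(\frac{\kappa_\theta}{h_1h_2}\Big).
 \end{equation}
On the other hand, changing $h_1$ by a multiple of $c\ell_2z$
changes $g$ by a multiple of $\ell_2z$. This affects neither the
conditions $g\in A$ and $(g,\ell_2z)=1$ nor, by (E2), the value of
$e_{\ell_2z}(y)$. The only remaining requirement in the definition
of $E_\theta$ is
 \begin{equation}\label{eq4.5}
\deg(\ell_1h_1+\ell_2h_2)=a+\deg c .
 \end{equation}

Let $I$ be the set of those $h_1\in A_b$ which satisfy \eqref{eq4.5}
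and the analogous condition for $\widetilde\theta$. Put
$W:=c\,\widetilde c\,\ell_2\widetilde\ell_2z$; this polynomial is
coprime to $r$. Applying \eqref{eq4.3} and \eqref{eq4.4} to both
triples, we find that
 \begin{equation}\label{eq4.6}
\sum_{h_1\in A_b}E_\theta(h_1,h_2)E_{\widetilde\theta}(h_1,h_2)
 =\sum_{n\in I,\ (n,r)=1}U(n)\,e_r\Big(\frac{\kappa}{nh_2}\Big),
 \end{equation}
where $|U(n)|\leq1$ and $U(n)$ depends only on $n \bmod W$.

Over $\sF_2$, each $A_n$ is an affine subspace of $A$. Hence $I$ is
either empty or an affine subspace. Since $\deg Wr\geq b$, the set
$A_b$ embeds into $A/WrA$. The indicator function of an affine
subspace of $A/WrA$ is a linear combination of additive characters
in which the absolute values of the coefficients add up to one.
Thus \eqref{eq4.6} is bounded by the largest modulus of the complete
sums
 \begin{equation*}
\sum_{n \bmod Wr,\ (n,r)=1}U(n)\,
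 e_r\Big(\frac{\kappa}{nh_2}\Big)\,e\Big(\frac{un}{Wr}\Big),
 \qquad u\in A.
 \end{equation*}
By the Chinese remainder theorem, such a sum is the product of a sum
modulo $W$, whose modulus is at most $|W|$, and of one sum modulo
each $P\mid r$. The latter sums satisfy the hypothesis of Theorem
\ref{tW}(i), because $\kappa$ and $h_2/P$ are invertible modulo $P$.
It follows that the modulus of \eqref{eq4.6} does not exceed
 \begin{equation*}
|W|\,2^{\omega(r)}|r|^{1/2}\ll L^6|z|^{1/2}H^{1/2+\ve}.
 \end{equation*}

It remains to sum over $h_2$. An irreducible polynomial dividing $z$
exactly once divides $\Delta$. So $z=z_1z_2^2z_3^3$ with
$z_1\mid\Delta$, and a given $z$ occurs for at most $H/|z|$
polynomials $h_2$. Consequently,
 \begin{equation*}
\sum_{h_2\in A_b}|z|^{1/2}\leq H\tau(\Delta)
 \sum_{\deg z_2\leq b}|z_2|^{-1}\sum_{z_3}|z_3|^{-3/2}\ll H^{1+\ve},
 \end{equation*}
and the lemma follows. \rbx

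\medskip

\textbf{Proof of Theorem \ref{t1}.} We may assume that $b$ is large.
By Cauchy's inequality,
 \begin{equation*}
|B|^2\leq G\sum_{g\in A_a}\Big|\sum_{h\in A_b}\beta_h\sy{g}{h}\Big|^2 .
 \end{equation*}
Consider the amplified sum
 \begin{equation*}
D:=\sum_{g\in A_a}\frac{1}{\vp(g)}\sum_{\chi \bmod g}
 \Big|\sum_{\ell\in\cL}\chi(\ell)\Big|^2\,
 \Big|\sum_{h\in A_b}\beta_h\chi(h)\sy{g}{h}\Big|^2 .
 \end{equation*}
At most $24$ elements of $\cL$ divide a given $g\in A_a$, so at
least $L/(4l)$ of them do not. Keeping only the principal
characters, we obtain
 \begin{equation}\label{eq4.7}
|B|^2\leq16\,l^2G^2L^{-2}D .
 \end{equation}
In view of \eqref{eq4.1} and \eqref{eq4.7}, it suffices to show that
 \begin{equation}\label{eq4.8}
D\ll LH^{2+\ve}.
 \end{equation}

By orthogonality, $D$ is the sum of the numbers
$\beta_{h_1}\overline{\beta_{h_2}}\sy{g}{h_1}\sy{g}{h_2}$ over all
$g\in A_a$, $\ell_1,\ell_2\in\cL$ and $h_1,h_2\in A_b$ such that
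 \begin{equation*}
g\mid\ell_1h_1+\ell_2h_2,\qquad (g,\ell_2h_2)=1 .
 \end{equation*}
If $\ell_1=\ell_2$, then $h_1\equiv h_2 \pmod g$, and the number of
such terms is at most $L\cdot G\cdot H\cdot H/G=LH^2$. If
$\ell_1\neq\ell_2$ and $\ell_1h_1=\ell_2h_2$, then $\ell_2\mid h_1$,
and the number of such terms is at most
$G\cdot L^2\cdot H/L\leq LH^2$.

In all other terms $\ell_1\neq\ell_2$ and $\ell_1h_1+\ell_2h_2=cg$
with $c\neq0$. The leading terms of $\ell_1h_1$ and $\ell_2h_2$
cancel, so $|c|<LH/G\leq L^2$. The sum of these terms is therefore
 \begin{equation*}
D_1=\sum_{h_1,h_2\in A_b}\beta_{h_1}\overline{\beta_{h_2}}
 \sum_{\theta\in\Theta}E_\theta(h_1,h_2),
 \end{equation*}
and Cauchy's inequality gives
 \begin{equation}\label{eq4.9}
|D_1|^2\leq H^2\sum_{\theta,\widetilde\theta\in\Theta}\
 \sum_{h_1,h_2\in A_b}E_\theta(h_1,h_2)E_{\widetilde\theta}(h_1,h_2).
 \end{equation}

We claim that $\kappa_\theta$ takes a given value for only
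$O(H^\ve)$ triples $\theta$. Indeed, $\ell_1+\ell_2$ is coprime to
$\ell_1\ell_2$, and $\ell_1\ell_2\nmid c$ because $|c|<L^2$. Hence
at least one of $\ell_1,\ell_2$ divides the reduced denominator of
$\kappa_\theta$, whereas $\ell_1+\ell_2$ divides the reduced
numerator. By \eqref{eq2.1} this leaves $O(H^\ve)$ pairs
$(\ell_1,\ell_2)$, and each pair determines $c$. Further,
 \begin{equation*}
\sum_{\theta\in\Theta}\sum_{h_1,h_2\in A_b}|E_\theta(h_1,h_2)|
 \ll L^2H^{2+\ve},
 \end{equation*}
since $c$ has to divide the non-zero polynomial
$\ell_1h_1+\ell_2h_2$. Thus the pairs with
$\kappa_\theta=\kappa_{\widetilde\theta}$ contribute
$O(L^2H^{4+\ve})$ to the right-hand side of \eqref{eq4.9}.

The other pairs number at most $L^8$. By Lemma \ref{l2} they
contribute $O(L^{14}H^{7/2+\ve})$, which is also $O(L^2H^{4+\ve})$,
because $L^{12}\ll H^{1/2}$. Hence $D_1\ll LH^{2+\ve}$, and
\eqref{eq4.8} is proved. \rbx

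\section{Polynomials with prescribed factorization type\label{s5}}

For $f\in A_d$, let $n_{j,k}(f)$ be the number of irreducible
polynomials of degree $j$ which divide $f$ exactly $k$ times. The
collection of these numbers is the factorization type of $f$. By
$\mathfrak{F}_d$ we denote the partition of $A_d$ into classes of
polynomials of the same type. The number of classes is at most the
coefficient of $u^d$ in $\prod_{j,k\geq1}(1-u^{jk})^{-1}$. This
product converges for $|u|<1$, so
 \begin{equation}\label{eq5.1}
\#\mathfrak{F}_d\ll2^{\ve d}.
 \end{equation}
The classes will be detected by means of the weights
 \begin{equation}\label{eq5.2}
w(f)=\prod_{j,k}\zeta_{j,k}^{\,n_{j,k}(f)},\qquad
 \zeta_{j,k}\in\sC,\quad|\zeta_{j,k}|=1 .
 \end{equation}
Each such weight is multiplicative. All estimates below are uniform
in the numbers $\zeta_{j,k}$.

 \begin{lem}\label{l3}
Let $w$ be a weight \eqref{eq5.2}, and let $\chi$ be a non-principal
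character to a modulus of degree at most $d+2$. Then for
$0\leq b\leq d$,
 \begin{equation*}
\sum_{h\in A_b}w(h)\chi(h)\ll2^{b/2+\ve d}.
 \end{equation*}
 \end{lem}

\textbf{Proof.} The sum is the coefficient of $u^b$ in
 \begin{equation*}
Z(u):=\prod_P\sum_{k\geq0}w(P^k)\chi(P)^ku^{k\deg P}.
 \end{equation*}
Let $0<\ve<1$ and $\rho:=2^{-1/2-\ve}$. For $|u|\leq\rho$ the factor
at $P$ equals
 \begin{equation*}
\exp\big(w(P)\chi(P)u^{\deg P}\big)\big(1+O(\rho^{2\deg P})\big),
 \end{equation*}
and $\sum_P\rho^{2\deg P}<\infty$. So $Z(u)$ is the product of a
function which is analytic and $O(1)$ for $|u|\leq\rho$ and of the
exponential of the series
 \begin{equation*}
\sum_{j\geq1}\zeta_{j,1}u^j\sum_{\deg P=j}\chi(P).
 \end{equation*}
By Theorem \ref{tW}(ii), for $|u|\leq\rho$ the $j$-th term of this
series is bounded by
 \begin{equation*}
\rho^j\,(2^j)^{\ve}\big((d+3)2^{j/2}\big)^{1-\ve}
 =(d+3)^{1-\ve}\,2^{-\ve j/2}.
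 \end{equation*}
Hence $Z$ continues analytically to the disc $|u|\leq\rho$, where
$Z(u)\ll\exp(O(d^{1-\ve}))\ll2^{\ve d}$. Cauchy's estimate for the
coefficients finishes the proof. \rbx

\medskip

Let $\lambda$ be the multiplicative function defined for $k\geq1$ by
 \begin{equation}\label{eq5.3}
\lambda(P^k):=\left\{
 \begin{array}{cl}
 1/2 & \text{if } \deg P=1,\\[0.5ex]
 (|P|-2)/(|P|-1) & \text{if } \deg P\geq2,\ k=1,\\[0.5ex]
 1 & \text{if } \deg P\geq2,\ k\geq2 .
 \end{array}\right.
 \end{equation}
It is constant on each class of $\mathfrak{F}_d$. We can now state
the central result of the paper.

 \begin{thm}\label{t2}
For every $\ve>0$ and all $d\geq1$,
 \begin{equation*}
\sum_{\cF\in\mathfrak{F}_d}\bigg|\sum_{f\in\cF}
 \big(m(f)-2\lambda(f)\big)\bigg|\ll2^{(95/96+\ve)d}.
 \end{equation*}
 \end{thm}

\textbf{Proof.} We may assume that $d$ is large. Put
$Y:=2^{(95/96+\ve)d}$. The indicator function of the class of type
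$(n_{j,k})$ is the mean value of
$w(f)\prod\zeta_{j,k}^{-n_{j,k}}$, when the $\zeta_{j,k}$ run
independently over the unit circle. In view of \eqref{eq5.1}, it is
enough to prove that
 \begin{equation}\label{eq5.4}
\sum_{f\in A_d}m(f)w(f)=2\sum_{f\in A_d}\lambda(f)w(f)+O(Y)
 \end{equation}
for all weights \eqref{eq5.2}.

For $s\mid S$ and $a+b=d$ set
 \begin{align*}
B_s(a,b)&:=\sum_{g\in A_a,\ h\in A_b}w(g)w(h)\sy{sg}{s^*h},\\
B_s^0(a,b)&:=\sum_{\substack{g\in A_a,\ h\in A_b\\ (sg,s^*h)=1}}
 w(g)w(h)\frac{\mu(sg)}{\vp(sg)} .
 \end{align*}
Only coprime $g$ and $h$ contribute to these sums. So Corollary
\ref{c1} gives
 \begin{equation}\label{eq5.5}
\sum_{f\in A_d}m(f)w(f)=\frac14\sum_{s\mid S}\mu(s)\sum_{a+b=d}B_s(a,b).
 \end{equation}
By \eqref{eq2.2} and \eqref{eq2.1},
 \begin{equation}\label{eq5.6}
B_s(a,b)=B_{s^*}(b,a),\qquad B_s^0(a,b)\ll2^{b+\ve d}.
 \end{equation}

Let us show that
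 \begin{equation}\label{eq5.7}
B_s(a,b)=B_s^0(a,b)+O(Y),\qquad a\leq b .
 \end{equation}
Assume first that $b-a>d/48-2$, and expand $\sy{sg}{s^*h}$ by
\eqref{eq2.3}. The principal characters produce $B_s^0(a,b)$. By
Lemma \ref{l3} and the bound $|\gamma(\chi)|\leq|sg|^{1/2}$, the
other characters contribute
 \begin{equation*}
\ll2^a\cdot2^{a/2}\cdot2^{b/2+\ve d}=2^{d-(b-a)/2+\ve d}\ll Y .
 \end{equation*}
Assume now that $0\leq b-a\leq d/48-2$. The degrees of $sg$ and
$s^*h$ then differ by at most $d/48$, and the larger one is at least
$d/2$. Thus Theorem \ref{t1} applies to the variables $sg$ and
$s^*h$, after they are interchanged by \eqref{eq2.2} if necessary.
It gives $B_s(a,b)\ll2^{d-d/96+\ve d}=Y$. Since $b\leq2d/3$, the
estimate in \eqref{eq5.6} gives $B_s^0(a,b)\ll Y$ as well, and
\eqref{eq5.7} follows.

Since $\mu(s^*)=\mu(s)$, the first relation in \eqref{eq5.6} shows
that the ranges $a<b$ and $a>b$ contribute equally to \eqref{eq5.5}.
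Moreover, $B_s^0(a,b)\ll Y$ for $a\geq b$, and so by \eqref{eq5.7}
the terms of \eqref{eq5.5} with $a=b$ are $O(Y)$. Consequently,
 \begin{align*}
\sum_{f\in A_d}m(f)w(f)
 &=\frac12\sum_{s\mid S}\mu(s)\sum_{a+b=d}B_s^0(a,b)+O(Y)\\
 &=\frac12\sum_{f\in A_d}w(f)\sum_{s\mid S}\
 \sum_{\substack{gh=f\\ (sg,s^*h)=1}}\frac{\mu(s)\mu(sg)}{\vp(sg)}+O(Y).
 \end{align*}

In the inner double sum, each $P\mid Sf$ goes with its full
multiplicity either into $s^*h$ or into $sg$, so this sum is a
product over $P$. The first choice always contributes $1$. The
second contributes $0$ if $P^2\mid Sf$. If $P^2\nmid Sf$, it
contributes $1$ for $\deg P=1$ and $-1/(|P|-1)$ for $\deg P\geq2$.
Comparison with \eqref{eq5.3} shows that the product is
$4\lambda(f)$. This proves \eqref{eq5.4}. \rbx

 \begin{cor}\label{c2}
Let $R\geq1$, and let $\Phi(f)$ depend only on the factorization
type of $f$ and satisfy $|\Phi(f)|\leq R^{\omega(f)}$. Then
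 \begin{equation*}
\sum_{f\in A_d}m(f)\Phi(f)=2\sum_{f\in A_d}\lambda(f)\Phi(f)+O(2^{0.99d}),
 \end{equation*}
where the implied constant depends only on $R$.
 \end{cor}
This follows from Theorem \ref{t2} and \eqref{eq2.1}, since
$95/96<0.99$.

 \begin{rem}
For $\deg P\geq2$, the numbers $\lambda(P^k)/2$ coincide with the
local proportions computed in \cite{NG}. Theorem \ref{t2} thus says
that on average the local signs behave independently, apart from the
relation $\prod_{P\mid Sf}\sigma_P(f)=1$, which accounts for the
factor $2$.
 \end{rem}

\section{Polynomials with positive orthogonal multiplicity\label{s6}}

Corollary \ref{c2} reduces Blackburn's question to the mean value of
a multiplicative function, which can be evaluated in the standard
way.

 \begin{thm}\label{t3}
Let $R\geq1$, and let $C(x)$ be defined by \eqref{eq1.3}. Then,
uniformly for $x\in\sC$ with $|x|\leq R$,
 \begin{equation*}
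\sum_{f\in A_d}m(f)\,x^{\nu(f)}
 =2^d\,d^{\,x-1}\left(\frac{C(x)}{\Gamma(x)}+O\Big(\frac1d\Big)\right).
 \end{equation*}
 \end{thm}

\textbf{Proof.} By Corollary \ref{c2}, the sum differs by
$O(2^{0.99d})$ from the coefficient of $u^d$ in
 \begin{equation*}
2\Big(1+\frac{u}{2(1-u)}\Big)^2\prod_{\deg P\geq2}
 \Big(1+\frac{xv_P}{1-v_P}-\frac{xv_P}{|P|-1}\Big),
 \qquad v_P:=u^{\deg P}.
 \end{equation*}
Since $\prod_P(1-v_P)=1-2u$, this function equals
$(1-2u)^{-x}K(u,x)$, where
 \begin{equation*}
K(u,x):=2\Big(\frac{2-u}{2-2u}\Big)^2(1-u)^{2x}\prod_{\deg P\geq2}
 \Big(1+\frac{xv_P}{1-v_P}-\frac{xv_P}{|P|-1}\Big)(1-v_P)^x .
 \end{equation*}
The factor at $P$ is $1+O(|v_P|^2+|v_P|/|P|)$. Therefore $K$ is
analytic and bounded for $|u|\leq3/5$, $|x|\leq R$, and
 \begin{equation*}
K(u,x)=\sum_{j\geq0}K_j(x)(2u)^j,\qquad K_j(x)\ll(5/6)^j .
 \end{equation*}
Substitution of $u=1/2$ gives $\sum_jK_j(x)=K(1/2,x)=C(x)$. The
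required coefficient is
 \begin{equation*}
2^d\sum_{j=0}^dK_j(x)\binom{d-j+x-1}{d-j}.
 \end{equation*}
By Stirling's formula, for $j\leq d/2$ the binomial coefficient
equals $d^{\,x-1}(1/\Gamma(x)+O((j+1)/d))$. For $j>d/2$ it is
$O(d^R)$, while $K_j(x)$ is exponentially small in $d$. Summation
over $j$ gives the assertion. \rbx

\medskip

For $x=1$ the product in \eqref{eq1.3} equals $8/9$. Thus $C(1)=1$,
in agreement with \eqref{eq1.1}. The value $x=1/2$ answers
Blackburn's question.

 \begin{thm}\label{t4}
The proportion of polynomials of degree $d$ over $\sF_2$ with
positive orthogonal multiplicity is
 \begin{equation*}
\delta_d=\frac{c_0}{\sqrt d}+O(d^{-3/2}),
 \end{equation*}
where
 \begin{equation*}
c_0=\frac{9}{4\sqrt\pi}\prod_{\deg P\geq2}
 \Big(1+\frac{1}{2|P|}\Big)\Big(1-\frac{1}{|P|}\Big)^{1/2}=1.21\ldots
 \end{equation*}
 \end{thm}

\textbf{Proof.} By Proposition \ref{p2}, $m(f)2^{-\nu(f)}$ is the
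indicator function of the set $\{f:m(f)>0\}$. Apply Theorem \ref{t3}
with $x=1/2$. \rbx

\medskip

Other values of $x$ describe the size of the orthogonal
multiplicity.

 \begin{cor}\label{c3}
The following assertions hold as $d\to\infty$.
 \begin{enumerate}
\item[(i)] If $k>0$ is a fixed real number and $x=2^{k-1}$, then
 \begin{equation*}
2^{-d}\sum_{f\in A_d}m(f)^k\sim\frac{C(x)}{\Gamma(x)}\,d^{\,x-1}.
 \end{equation*}

\item[(ii)] If $k\geq1$ is a fixed integer, then
 \begin{equation*}
\#\{f\in A_d:m(f)=2^k\}\sim
 \frac{9}{2^{k+1}}\cdot\frac{2^d(\log d)^{k-1}}{(k-1)!\,d}.
 \end{equation*}

\item[(iii)] If $f$ is chosen uniformly from $\{f\in A_d:m(f)>0\}$,
then
 \begin{equation*}
\frac{\log_2m(f)-\frac12\log d}{\sqrt{\frac12\log d}}
 \end{equation*}
converges in distribution to the standard normal law.
 \end{enumerate}
 \end{cor}

\textbf{Proof.} For $x=2^{k-1}$, Proposition \ref{p2} gives
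$m(f)^k=m(f)x^{\nu(f)}$, and (i) follows from Theorem \ref{t3}.

The number in (ii) is $2^{-k}$ times the coefficient of $x^k$ in
$\sum_{f\in A_d}m(f)x^{\nu(f)}$. The entire function
$C(x)/\Gamma(x)$ is $\frac92x+O(x^2)$ near the origin. So (ii) is
obtained by Cauchy's formula on the circle $|x|=1/\log d$.

Finally, put $\eta:=(\frac12\log d)^{1/2}$ and
$x:=\frac12\exp(i\xi/\eta)$ with fixed real $\xi$. By Theorems
\ref{t3} and \ref{t4}, the characteristic function of the random
variable in (iii) at the point $\xi$ is
 \begin{equation*}
(1+o(1))\exp\big(\eta^2(\exp(i\xi/\eta)-1-i\xi/\eta)\big),
 \end{equation*}
and this tends to $\exp(-\xi^2/2)$. \rbx

\section{Remarks on other fields of characteristic two\label{s7}}

Over a field $\sF_q$ with $q>2$ the mean value of $m(f)$ is
$(q-1)^{\deg f}$, and it is expected that $m(f)$ never vanishes.
This is known when $q$ is large compared with $\deg f$
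\cite{Bl, Fr}. We do not prove it in general. However, the operator
$T$ settles the case of powers of an irreducible polynomial for all
even $q$, with no restriction on the degree. For earlier results of
this kind over $\sF_2$ and $\sF_4$, see \cite{La2, MS}.

 \begin{thm}\label{t5}
Let $q$ be a power of $2$, let $P\in\sF_q[t]$ be monic and
irreducible, and let $k\geq1$. Then $m(P^k)>0$.
 \end{thm}

\textbf{Proof.} The operator $T$ is defined and $\sF_2$-linear on
$\sF_q(t)$, and it commutes with taking partial fractions. Now
$\res Ty=\res y+\sqrt{\res y}$. The proof of Proposition \ref{p1},
with dimensions counted over $\sF_2$, therefore gives the following.
An element $y\in V_F$ lies in $TV_F$ if and only if each of its
partial fractions is annihilated by $\mathrm{Tr}\circ\mathrm{res}$,
where $\mathrm{Tr}$ is the trace from $\sF_q$ to $\sF_2$.

Put $f:=P^k$ and fix $\alpha\in\sF_q$ with $\Tr\alpha=1$. Any two
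non-zero $\sF_2$-linear functionals take the value one at a common
point. So there is $c\in\sF_q\setminus\{0\}$ such that
$\Tr(c/f(\xi))=1$ for each $\xi\in\{0,1\}$ with $f(\xi)\neq0$. At
such a point $\xi$ the function $(\alpha f+c)/(Sf)$ has the residue
$\alpha+c/f(\xi)$, whose trace is zero. Since
$\res((\alpha f+c)/(Sf))=0$, the trace condition holds for the one
remaining partial fraction too. Hence there is $g\in\sF_q[t]$ with
$T(g/(Sf))=(\alpha f+c)/(Sf)$, that is,
 \begin{equation}\label{eq7.1}
(Sgf)'+g^2+\alpha^2f^2=c^2 .
 \end{equation}
The square of $(g,f)$ divides the left-hand side, so $(g,f)=1$.

Set $N(y):=(Sy)'+y^2+\alpha^2$. This expression has no zero in
$\sF_q(t)$. Indeed, $N(y)=0$ would give $T(y/S)=\alpha/S$, whereas
the residue of $\alpha/S$ at $t=0$ has trace one. Let $u/v$ be a
convergent of $g/f$ with $\deg v<\deg f$, and let $n$ be the degree
of the next partial quotient. Then $z:=g/f+u/v$ has degree
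$-2\deg v-n$. As $v^2N(u/v)$ is a non-zero polynomial,
$\deg N(u/v)\geq-2\deg v$. By \eqref{eq7.1}, $N(g/f)=c^2/f^2$ has
smaller degree. Thus
 \begin{equation*}
-2\deg v\leq\deg\big(N(u/v)+N(g/f)\big)=\deg\big((Sz)'+z^2\big)
 \leq-2\deg v-n+1 ,
 \end{equation*}
so $n=1$. The remainder of $g$ modulo $f$ is the required numerator.
\rbx

\end{document}
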